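\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bs}{\beta_{\mathrm{sep}}}
\newcommand{\bk}[1]{\beta_{\mathrm{sep},#1}}
\newcommand{\Dst}{\mathsf{D}^{*}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\cc}{\mathbf{c}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{The Higher Separating Noether Numbers of Finite Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a finite group $G$, let $\bk{k}(G)$ be the least degree in which polynomial invariants separate multisets of $k$ orbits. Thus $\bk{1}(G)$ is the separating Noether number $\bs(G)$, which Huang determined for all finite abelian groups. We extend his formula to $k$ orbits. If $G$ is an abelian $p$-group, or an abelian group of rank at most $\max\{6,2k\}$, then
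\[
\bk{k}(G)=\bs(G)+(k-1)\exp(G).
\]
This identity fails for $G=C_6^7$ and $k=2$, because different primes interact. For arbitrary abelian $G$ we give an explicit formula that accounts for the interaction. It is exact when $k\le3$, when $|G|$ has at most two prime divisors, or when the rank is at most $\max\{11,2k\}$, and its error is always less than $\exp(G)$. As an application, we bound the separating Noether number of every finite group having $G$ as a subgroup of index $k$. The bound is best possible in the cases where we prove the displayed identity.
\end{abstract}

\section{Introduction}

Let $G$ be a finite group and $V$ a finite-dimensional $\C G$-module. The \emph{Noether number} $\beta(G)$ is the least $D$ such that every invariant ring $\C[V]^G$ is generated in degree at most $D$. For abelian $G$ it equals the Davenport constant \cite{Schmid91}, which is unknown in general. If we ask only that the invariants of degree at most $D$ separate the orbits, in the sense of Derksen and Kemper \cite{DK}, we obtain the \emph{separating Noether number} $\bs(G)$ of Kohls and Kraft \cite{KK}.

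For abelian groups, Domokos \cite{Dom17} translated the computation of $\bs(G)$ into a problem on zero-sum sequences. Schefler \cite{SchJCTA,Sch25} solved it for groups of rank two and for $C_n^r$, and found a general lower bound. Schefler, Zhao, and Zhong \cite{SZZ,SZZ2509} settled $p$-groups and groups of rank at most five. Huang then proved that the lower bound is always attained.

\begin{theorem}[\cite{Huang}]\label{huang}
Let $G\cong C_{n_1}\oplus\cdots\oplus C_{n_r}$ with $1<n_1\mid\cdots\mid n_r$, and let $p_1$ be the least prime divisor of $n_1$. Then
\[
\bs(G)=\begin{cases}
n_s+n_{s+1}+\cdots+n_r,& r=2s-1,\\
n_s/p_1+n_{s+1}+\cdots+n_r,& r=2s.
\end{cases}
\]
\end{theorem}

For non-abelian groups, exact values are available in special cases, such as groups with a cyclic subgroup of index two \cite{DS}. The standard way to pass from a subgroup $G$ of index $k$ to a group $\Gamma$ is the inequality
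\begin{equation}\label{kk}
\bs(G)\le\bs(\Gamma)\le k\,\bs(G)
\end{equation}
of \cite[Theorem B]{KK}. For generators, Cziszter and Domokos \cite{CD} refined the corresponding step by means of the $k$-th Noether number. For abelian $G$ this is Halter-Koch's $k$-th Davenport constant \cite{HK}. It exceeds $k\exp(G)$ by an amount that is constant for large $k$ \cite{FS}, but that amount is unknown in general.

We study a separating analogue. Let $\bk{k}(G)$ be the least $D$ with the following property. For every $V$ and all $v_1,\dots,v_k,w_1,\dots,w_k\in V$, if
\[
\sum_{i=1}^k f(v_i)=\sum_{i=1}^k f(w_i)\qquad\text{for all $f\in\C[V]^G$ with $\deg f\le D$},
\]
then the orbits $Gv_1,\dots,Gv_k$ are the orbits $Gw_1,\dots,Gw_k$ in some order. Clearly $\bk{1}(G)=\bs(G)$. Multisets of orbits already appear in the proof of \eqref{kk}, and the problem is a worst-case, equal-weight form of heterogeneous orbit recovery \cite{BBK}. Our first result contains Theorem~\ref{huang} as the case $k=1$.

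\begin{theorem}\label{linear}
Let $G$ be as in Theorem~\ref{huang}. Suppose that $k=1$, or that $G$ is a $p$-group, or that $r\le\max\{6,2k\}$. Then
\[
\bk{k}(G)=\begin{cases}
n_s+n_{s+1}+\cdots+n_r+(k-1)n_r,& r=2s-1,\\
n_s/p_1+n_{s+1}+\cdots+n_r+(k-1)n_r,& r=2s.
\end{cases}
\]
\end{theorem}

Some hypothesis is needed here, and the general formula involves sets of primes. Put $n=n_r$, and let $d_i=n_{r+1-i}$ be the invariant factors in decreasing order, with $d_i=1$ for $i>r$. Put $\Sigma(t)=d_1+\cdots+d_t$, and let $r_p$ be the $p$-rank of $G$. For a set $P$ of $j\ge1$ prime divisors of $|G|$, define
\[
W_P=\sum_{p\in P}(r_p+1),\qquad \tau_P=\frac{W_P}{j+1},\qquad c_P=\Bigl\lfloor\frac{k}{2^{j-1}}\Bigr\rfloor,
\]
and write $W_P=(j+1)t_P+\rho_P$ with $0\le\rho_P\le j$. Call $P$ \emph{admissible} if $\tau_P\le r_p$ for all $p\in P$. Singletons are admissible.

Let $(d)_Q$ denote the largest divisor of $d$ composed of primes in $Q$. Put $\lambda(d,P,0)=0$. If $1\le\rho\le j$ and all primes of $P$ divide $d$, put
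\[
\lambda(d,P,\rho)=\max\Bigl\{\frac{d}{p\,(d)_Q}\ \Big|\ Q\subseteq P,\ |Q|=j-\rho,\ p\in P\setminus Q\Bigr\}.
\]
Put $\lambda^*(d,P,\rho)=\lambda(d,P,\rho)$ if $j\le2$ or $\rho\le1$, and $\lambda^*(d,P,\rho)=\rho d/(j+1)$ otherwise. Finally, let
\[
B_k(G)=\max_P\Bigl\{d_1+\cdots+d_{t_P}+\lambda(d_{t_P+1},P,\rho_P)+(c_P-1)n\Bigr\},
\]
where $P$ runs over the admissible sets with $c_P\ge1$. Define $B_k^*(G)$ in the same way, with $\lambda^*$ in place of $\lambda$.

\begin{theorem}\label{general}
Let $G$ be a nontrivial finite abelian group of rank $r$, and let $k\ge1$.
\begin{enumerate}
\item[(1)] We have $B_k(G)\le\bk{k}(G)\le B_k^*(G)<B_k(G)+\exp(G)$.
\item[(2)] If $k\le3$, or $|G|$ has at most two prime divisors, or $r\le\max\{11,2k\}$, then
\[
\bk{k}(G)=B_k(G).
\]
\end{enumerate}
\end{theorem}

For example, the set $P=\{2,3\}$ gives $\bk{2}(C_6^7)=31$, while $\bs(C_6^7)+6=30$. So the number $6$ in Theorem~\ref{linear} cannot be increased. For the ordinary separating Noether number we obtain the following improvement of \eqref{kk}.

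\begin{corollary}\label{over}
Let $G$ be a nontrivial finite abelian group.
\begin{enumerate}
\item[(1)] If a finite group $\Gamma$ has $G$ as a subgroup of index $k$, not necessarily normal, then $\bs(\Gamma)\le B_k^*(G)$.
\item[(2)] Under the hypotheses of Theorem~\ref{linear}, the maximum of $\bs(\Gamma)$ over all such $\Gamma$ is exactly $\bs(G)+(k-1)\exp(G)$.
\item[(3)] For $h\ge2$ and $G=C_6^{3h-1}$, the maximum of $\bs(\Gamma)$ over all $\Gamma$ having $G$ as a subgroup of index two is $12h$, whereas $\bs(G)=9h$.
\end{enumerate}
\end{corollary}

\begin{remark}
{\rm
We have not proved that $\bk{k}(G)=B_k(G)$ in all cases. By Theorem~\ref{general}(1), equality can fail only if every set $P$ attaining $B_k^*(G)$ has $|P|\ge3$ and $\rho_P\ge2$.
}
\end{remark}

The proof treats a pair of multisets of orbits as an integer-valued function and looks for a nonzero moment of low degree. Several ingredients have precedents. The reduction to few coordinates goes back to \cite{Dom17}. Comparing a relation with its unit multiples, and dividing by a middle invariant factor, come from \cite{Sch25,SZZ}. The use of the Klopsch--Lev theorem is due to Huang \cite{Huang}. Galois conjugation of moments is used for rational data in \cite{GM,Dom25}. The main new ingredient is Lemma~\ref{key}, which finds short representatives when several primes are involved. Theorem~\ref{huang} is not used, so we also obtain another proof of it.

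Section~\ref{pre} sets up the moment formulation and the auxiliary facts. The theorems and the corollary are proved in Section~\ref{proofs}.

\section{Preliminaries}\label{pre}

We write $U_d$ for the group of complex $d$-th roots of unity. For $x\in\C^N$ we put $x^e=(x_1^e,\dots,x_N^e)$. Abelian groups are always taken to act diagonally on $\C^N$. For a finite abelian group $A$ we write $r_p(A)$ for its $p$-rank. If its invariant factors are $m_i$, we put $\Dst(A)=1+\sum_i(m_i-1)$; this number does not increase on passing to a quotient. We quote two results.

\begin{lemma}[{\cite[Theorem 2.1]{KL}}]\label{kl}
If a set generates a finite abelian group $A$, then every element of $A$ is a sum of at most $\Dst(A)-1$ elements of that set, repetitions being allowed.
\end{lemma}

\begin{lemma}[{\cite[Lemmas 5.2 and 5.5]{Sch25}}]\label{sch}
For every nontrivial finite abelian group $G$, the number $\bs(G)$ is at least the right-hand side of the formula in Theorem~\ref{huang}.
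\end{lemma}

For a finitely supported function $\mu\colon V\to\Z$ and a polynomial $f$, put $\mu(f)=\sum_x\mu(x)f(x)$. If $\mu\ne0$, let $\deg\mu$ be the least degree of a polynomial $f$ with $\mu(f)\neq0$. It is attained by a monomial. The \emph{push-forward} of $\mu$ under a map is obtained by summing $\mu$ over the fibres.

A \emph{$k$-difference} for a finite group $G$ is a nonzero function of the form
\[
\mu=\sum_{i=1}^k\sum_{g\in G}(\delta_{gv_i}-\delta_{gw_i}),
\]
where $\delta_v$ is the indicator function of $v$. The right-hand side is zero exactly when the two multisets of orbits agree. Moreover, $\mu(f)$ does not change when $f$ is averaged over $G$. Hence $\bk{k}(G)$ is the supremum of $\deg\mu$ over all $k$-differences in all $G$-modules.

\begin{lemma}\label{basic}
The following hold for finite groups.
\begin{enumerate}[label=\rm(\alph*)]
\item $\bk{k}(G)$ is non-decreasing in $k$ and does not increase on passing to a quotient of $G$. For the trivial group it is at most $k$.
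\item If $G\le\Gamma$ has index $k$, then $\bk{l}(\Gamma)\le\bk{kl}(G)$.
\item $\bk{2kl}(G_1\times G_2)\ge\bk{k}(G_1)+\bk{l}(G_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), add equal points to both multisets, or inflate the module. For the trivial group, take a linear form that is injective on the points involved and apply Newton's identities to its first $k$ powers. For (b), splitting $\Gamma$ into cosets shows that an $l$-difference for $\Gamma$ is a $kl$-difference for $G$. For (c), the tensor product of a $k$-difference and an $l$-difference is a $2kl$-difference, and the degrees add.
\end{proof}

Lemma~\ref{kl} has the following consequence for several orbits.

\begin{lemma}\label{interp}
Let a finite abelian group $A$ of exponent $e$ act on $\C^N$. Let $Y$ be a union of $c$ orbits, and let $y\in Y$. Then some polynomial of degree at most $\Dst(A)-1+(c-1)e$ is nonzero at $y$ and vanishes on $Y\setminus\{y\}$.
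\end{lemma}

\begin{proof}
An orbit $Az$ with $z^e\neq y^e$ is killed by a polynomial $x_i^e-z_i^e$ that is nonzero at $y$. Suppose that $c'$ orbits remain. They lie in $U_e^Ny$, and hence in a single orbit of a diagonal action of $A\oplus C_e^{c'-1}$. Identify this orbit with a quotient $A'$ of that group, with $y$ as the identity. The functions $x_i/y_i$ with $y_i\neq0$ generate the character group of $A'$. By Lemma~\ref{kl}, every character, and hence every function on this orbit, is the restriction of a polynomial of degree at most
\[
\Dst(A')-1\le\Dst(A)-1+(c'-1)(e-1).
\]
Multiply a polynomial that represents $\delta_y$ by the $c-c'$ factors chosen above.
\end{proof}

A function on an abelian group is \emph{balanced along} a subgroup if its sum over every coset of that subgroup is zero. The next lemma is a form of the standard support bound for null designs \cite{FP}.

\begin{lemma}\label{count}
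Let $\nu$ be a function on a finite abelian group $T$ that is invariant under a subgroup $K$. Suppose that $\nu$ is balanced along subgroups $T_1,\dots,T_j$ of pairwise coprime orders. Then every coset of $KT_1\cdots T_j$ that meets the support of $\nu$ contains at least $2^j$ cosets of $K$ from the support.
\end{lemma}

\begin{proof}
Pass to $T/K$. There $\nu$ is balanced along the images of the $T_i$, whose product is direct. A nonzero function on a direct product of $j$ groups that is balanced along each factor is nonzero on at least two slices obtained by fixing the last coordinate. Induction on $j$ finishes the proof.
\end{proof}

We end with two elementary facts about the formula. For $1\le\rho\le j=|P|$ we have $2^{j-\rho+1}\ge j-\rho+2\ge(j+1)/\rho$. Hence, for $0\le\rho\le j$,
\begin{equation}\label{lam}
\lambda(d,P,\rho)\le\lambda^*(d,P,\rho)\le\frac{\rho d}{j+1}<d.
\end{equation}

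\begin{lemma}\label{dom}
Let $P$ be a nonempty set of prime divisors of $|G|$. Then $P$ contains an admissible set $P'$ with $t_{P'}\ge t_P$. If $c_P\ge1$, then
\[
\Sigma(t_P)+(c_P-1)n\le B_k(G).
\]
If in addition $P$ is not admissible, then $\Sigma(t_P)+c_Pn\le B_k(G)$.
\end{lemma}

\begin{proof}
If $P$ is not admissible, then $|P|\ge2$ and some $p\in P$ has $r_p+1\le\lceil\tau_P\rceil\le t_P+\rho_P$. Removing $p$ leaves $W_{P\setminus\{p\}}\ge|P|\,t_P$. So the removal does not decrease $t_P$, and it at least doubles $c_P$. Repeat until the set is admissible.
\end{proof}

\section{Proofs of Theorems \ref{linear} and \ref{general} and Corollary \ref{over}}\label{proofs}

The lower bound comes from splitting an extension of $G$ into one summand for each prime in $P$.

\begin{proposition}\label{lower}
For every nontrivial finite abelian group $G$ we have $\bk{k}(G)\ge B_k(G)$.
\end{proposition}

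\begin{proof}
Let $P$ be admissible with $c=c_P\ge1$, and write $j=|P|$, $t=t_P\ge1$, $\rho=\rho_P$. If $\rho>0$, choose $Q$ and $p_0\in P\setminus Q$ attaining $\lambda(d_{t+1},P,\rho)$. If $\rho=0$, put $Q=P$. Define
\[
h_p=r_p+1-t\quad(p\in Q),\qquad h_p=r_p-t\quad(p\in P\setminus Q).
\]
These integers are positive by admissibility, and their sum is $W_P-jt-\rho=t$.

Distribute the numbers $cd_1,d_2,\dots,d_t$ among the primes of $P$, giving $h_p$ of them to $p$. Let $G_p$ be the direct sum of $C_p^{h_p-1}$ and of cyclic groups of the orders given to $p$. If $\rho>0$, add to $G_{p_0}$ a cyclic summand of order $d_{t+1}/(d_{t+1})_Q$. All cyclic summands of $G_p$ have order divisible by $p$. So Lemma~\ref{sch} gives
\[
\sum_{p\in P}\bs(G_p)\ge\Sigma(t)+(c-1)n+\lambda(d_{t+1},P,\rho).
\]

Let $G^+=C_{cd_1}\oplus C_{d_2}\oplus\cdots\oplus C_{d_r}$, which contains $G$ with index $c$. For $p\in Q$, the summands of $G^+$ after the $t$-th have total $p$-rank $h_p-1$. For $p\in P\setminus Q$, the same is true of the summands after the $(t+1)$-th. Hence $\bigoplus_pG_p$ embeds in $G^+$, and so it is isomorphic to a quotient of $G^+$. By Lemma~\ref{basic},
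\[
\bk{k}(G)\ge\bk{2^{j-1}c}(G)\ge\bk{2^{j-1}}(G^+)\ge\sum_{p\in P}\bs(G_p).\qedhere
\]
\end{proof}

We turn to the upper bound, beginning with its combinatorial core. For $x\in\Z/d\Z$ let $\overline x\in[0,d-1]$ be its representative. For $\uu\in(\Z/d\Z)^N$ put $|\uu|=\sum_i\overline{u_i}$.

\begin{lemma}\label{key}
Let $P$ be a set of $j\ge1$ prime divisors of $d$. Let $C$ be a subgroup of $(\Z/d\Z)^N$, $N\ge1$, with quotient $A$. Suppose that for each $i$ there is a prime $q_i\in P$ dividing the $i$-th coordinate of every element of $C$. Suppose also that
\[
\sum_{p\in P}r_p(A)\le W=(j+1)t+\rho,\qquad 0\le\rho\le j.
\]
Fix $\uu\in(\Z/d\Z)^N$, let $\Omega$ be the union of the cosets $\theta\uu+C$ over all units $\theta$ modulo $d$, and put $\ell=\min_{\vv\in\Omega}|\vv|$. Then:
\begin{enumerate}[label=\rm(\alph*)]
\item $\ell\le dW/(j+1)$;
\item if $P$ contains all prime divisors of $d$, then $\ell\le td+\lambda^*(d,P,\rho)$.
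\end{enumerate}
\end{lemma}

\begin{proof}
Let $a_1,\dots,a_N\in A$ be the images of the standard basis vectors, and let $N_p$ be the number of $i$ with $q_i=p$. Reducing those $N_p$ coordinates modulo $p$ defines a surjection $A/pA\to\mathbb F_p^{N_p}$ that kills the other $a_i$. Therefore
\begin{equation}\label{span}
\text{the $a_i$ with $q_i\ne p$ span a subspace of $A/pA$ of dimension at most $r_p(A)-N_p$.}
\end{equation}
In particular $N\le W$. Since $\Omega=-\Omega$ and $|\vv|+|{-\vv}|\le Nd$, we have $\ell\le Nd/2$. This proves (a) when $j=1$, and (b) when $N\le2t$.

\smallskip\noindent
\textbf{Step 1: a linear bound for $j\ge2$.}
Let $M=\prod_{p\in P}p$, and order the coordinates so that $q_1\ge\cdots\ge q_N$. Put $\eta_i=q_i/M$ and $b_i=(d\eta_i)a_i$, and let $f_i$ be the index of $\langle b_1,\dots,b_{i-1}\rangle$ in $\langle b_1,\dots,b_i\rangle$. Then $f_i$ divides $M/q_i$. Let $\gamma_i\le j-1$ be its number of prime factors. The $p$-part of $\langle b_1,\dots,b_N\rangle$ is generated by the elements $(d/p)a_i$ with $q_i\ne p$. So \eqref{span} gives
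\begin{equation}\label{gam}
\gamma_1+\cdots+\gamma_N\le W-N.
\end{equation}

Let $0\le h\le N$. Write $\overline{u_i}=x_i+y_id\eta_i$ with $0\le x_i<d\eta_i$. Every element of $\langle b_1,\dots,b_h\rangle$ has the form $\sum_{i\le h}y_i'b_i$ with $0\le y_i'<f_i$. Thus, without leaving $\uu+C$, we may replace $y_1,\dots,y_h$ by such $y_1',\dots,y_h'$. Do the same for $-\uu$. The two remainders in position $i$ add up to at most $d\eta_i$. Adding the two lengths, we obtain
\begin{equation}\label{prefix}
\frac{2\ell}{d}\le\sum_{i\le h}(2f_i-1)\eta_i+(N-h).
\end{equation}
We have $(f_i-1)/(\eta_i^{-1}-1)\le\gamma_i/(j-1)$. This is trivial if $\gamma_i=0$. Otherwise the left side is at most
\[
f_i\eta_i\le2^{-(j-1-\gamma_i)}\le\frac1{j-\gamma_i}\le\frac{\gamma_i}{j-1}.
\]
It follows that
\[
(2f_i-1)\eta_i\le1+\kappa_i\varepsilon_i,\qquad\text{where}\quad
\kappa_i=\frac{1-\eta_i}{j-1},\quad\varepsilon_i=2\gamma_i-(j-1).
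\]
By our ordering,
\[
\kappa^*:=\frac{1-(\max P)/M}{j-1}\le\kappa_1\le\cdots\le\kappa_N.
\]
Also $\kappa^*\ge1/j$, because $M/\max P\ge2^{j-1}\ge j$.

Now choose $h$ to minimize $\varepsilon_1+\cdots+\varepsilon_h$. Then $\varepsilon_i+\cdots+\varepsilon_h\le0$ for all $i\le h$. For $0\le\kappa\le\kappa^*$, partial summation gives
\[
\sum_{i\le h}\kappa_i\varepsilon_i\le\kappa\sum_{i\le h}\varepsilon_i\le\kappa\sum_{i\le N}\varepsilon_i.
\]
Together with \eqref{gam} and \eqref{prefix}, this yields
\begin{equation}\label{lin}
\frac{2\ell}{d}\le N+\kappa\bigl(2W-(j+1)N\bigr)\qquad(0\le\kappa\le\kappa^*).
\end{equation}
Taking $\kappa=1/(j+1)$ proves (a).

\smallskip\noindent
\textbf{Step 2: part (b) for $N\ge2t+2$.}
Here $j\ge2$, since $N\le W$. For $\kappa=\kappa^*$ the right side of \eqref{lin} decreases with $N$. Hence
\[
\ell\le d\bigl(t+1-\kappa^*(j+1-\rho)\bigr).
\]
If $\rho\le1$, this gives $\ell\le td$. If $j=\rho=2$, it gives $\ell\le td+d/\min P=td+\lambda(d,P,2)$. In the remaining cases, (b) is the same statement as (a).

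\smallskip\noindent
\textbf{Step 3: part (b) for $N=2t+1$.}
We may assume that $\ell>td$. Comparing $\vv$ with $-\vv$ shows that $td<|\vv|<(t+1)d$ for all $\vv\in\Omega$. Writing $\sigma(\vv)=\sum_iv_i\in\Z/d\Z$, we get
\begin{equation}\label{sig}
\sigma(\vv)\ne0\quad\text{and}\quad|\vv|=td+\overline{\sigma(\vv)}\qquad(\vv\in\Omega).
\end{equation}
Give each vector $\vv$ an extra coordinate $v_0=-\sigma(\vv)$. By \eqref{sig}, the function $\sum_{i=0}^N\overline{u_i+c_i}$ of $\cc\in C$ is constant.

Let $Z_i$ be the cyclic group of those characters of $C$ that factor through the $i$-th coordinate. The Fourier expansion of $\cc\mapsto\overline{u_i+c_i}$ involves only characters in $Z_i$. It involves every nontrivial one, because $\sum_{a=0}^{m-1}a\omega^a=m/(\omega-1)\ne0$ for $1\neq\omega\in U_m$. So a generator of a nontrivial $Z_i$ must also lie in some $Z_{i'}$ with $i'\ne i$. Consequently, every nontrivial group that is maximal among $Z_0,\dots,Z_N$ occurs at least twice in this list. As $N=2t+1$, the character group $\widehat C$ is generated by $Z_0$ and at most $t$ of the groups $Z_1,\dots,Z_N$.

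For an additively written subgroup $Z\le\widehat C$, put $\phi(Z)=\sum_{p\in P}r_p\bigl((d/p)Z\bigr)$. This function is subadditive. For $i\ge1$ we have $\phi(Z_i)\le j-1$, because $|Z_i|$ divides $d/q_i$. The group $(d/p)\widehat C\cong(d/p)C$ is isomorphic to the image of $C$ in $\mathbb F_p^N$, which has dimension $N-r_p(A)$. Hence
\[
\phi(Z_0)\ge jN-W-(j-1)t=j-\rho.
\]
Write $\sigma(C)=g\Z/d\Z$ with $g=d/|Z_0|$. The last inequality says that $g$ divides $d/(d)_Q$ for some $Q\subseteq P$ with $|Q|=j-\rho$.

By \eqref{sig} we have $\sigma(\uu)\notin\sigma(C)$, so $g_0=\gcd(\overline{\sigma(\uu)},g)$ is a proper divisor of $g$. Thus $g_0\le g/p$ for a prime $p\mid g$, and this prime lies in $P\setminus Q$. In particular $\rho\ge1$. Choose a unit $\theta$ with $\theta\sigma(\uu)\equiv g_0\pmod g$. Then some $\vv\in\theta\uu+C$ has $\overline{\sigma(\vv)}=g_0$, and \eqref{sig} gives
\[
\ell\le td+g_0\le td+\lambda(d,P,\rho).\qedhere
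\]
\end{proof}

We apply this to functions whose support consists of tuples of roots of unity. The numbers $r_p$, $t_P$ and $\rho_P$ still refer to $G$.

\begin{lemma}\label{torsion}
Let $d>1$ divide $n$, let $P$ be the set of its prime divisors, and put $j=|P|$. Let $K\le T=U_d^N$ satisfy $r_p(K)\le r_p$ for all $p\in P$. Let $\nu\colon T\to\Z$ be nonzero, $K$-invariant, supported on at most $m$ cosets of $K$, and balanced along every Sylow subgroup $T_p$, $p\in P$. Put $c=\lfloor m/2^j\rfloor$ and $c'=\lfloor m/2^{j-1}\rfloor$. Then $c\ge1$, and one of the following holds:
\begin{enumerate}[label=\rm(\alph*)]
\item $\deg\nu\le(t_P+c-1)d+\lambda^*(d,P,\rho_P)$;
\item $j\ge2$, and $\deg\nu\le(t_{P'}+c'-1)d$ for some $P'\subset P$ with $|P'|=j-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{count} gives $c\ge1$. Replace $\nu$ by its push-forward to a minimal set of coordinates for which this push-forward is nonzero, and replace $K$ by its image. The hypotheses are preserved and the degree does not decrease. At least one coordinate remains, since the values of $\nu$ sum to zero. By minimality, $\nu$ is now balanced along each factor $T^{(i)}\cong U_d$ of $T$. After a translation, which does not affect the degree, we may assume that $\nu(1)\neq0$.

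Let $H\supseteq K$ be the subgroup generated by the support of $\nu$, and put $D_i=H\cap T^{(i)}$. Then $\nu$ is balanced along the cyclic group $D_i$, so $D_i$ is nontrivial. Let $C\le(\Z/d\Z)^N$ be the annihilator of $H$. The quotient by $C$ is isomorphic to $H$. Every prime divisor of $|D_i|$ divides the $i$-th coordinate of every element of $C$.

Choose $\uu$ such that the moment $\sum_x\nu(x)\prod_ix_i^{u_i}$ is nonzero. Adding an element of $C$ to $\uu$ does not change the moment. Multiplying $\uu$ by a unit replaces it by a Galois conjugate, since $\nu$ is integer-valued. Hence $\deg\nu\le\ell$ in the notation of Lemma~\ref{key}.

\smallskip\noindent
\textbf{Case 1}: for each $p\in P$, some $D_i$ is a $p$-group.
Choose one such group for each $p$, and let $D$ be their product. The group $D$ is cyclic. By Lemma~\ref{count}, the support meets at most $c$ cosets of $KD$, one of which is $KD$ itself. Thus $r_p(H)\le r_p+c$ for $p\in P$, and
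\[
\sum_{p\in P}r_p(H)\le W_P+(j+1)(c-1).
\]
Lemma~\ref{key}(b) now gives (a).

\smallskip\noindent
\textbf{Case 2}: for some $q\in P$, no $D_i$ is a $q$-group.
Then each $|D_i|$ has a prime divisor in $P'=P\setminus\{q\}$. Let $p\in P'$. By Lemma~\ref{count}, the support meets at most $c'$ cosets of $K\prod_{p'\ne p}T_{p'}$, including the trivial coset. So $r_p(H)\le r_p+c'-1$. Since $c'\ge2$, Lemma~\ref{key}(a) applied to $P'$ gives
\[
\deg\nu\le\frac dj\bigl(W_{P'}+(j-1)(c'-2)\bigr)\le d(\tau_{P'}+c'-2)<d(t_{P'}+c'-1).\qedhere
\]
\end{proof}

Next we choose the invariant factor by which to divide. Let $P_i$ be the set of prime divisors of $d_i$, and let $a\in[1,r]$ be the largest index with $\tau_{P_a}>a-1$. Then, for nonempty sets $Q$ of prime divisors of $|G|$,
\begin{equation}\label{level}
\tau_Q\le a\quad\text{if $Q$ is admissible},\qquad t_Q\le a\quad\text{in all cases}.
\end{equation}
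Indeed, let $Q$ be admissible and put $i=\lceil\tau_Q\rceil$. Then $Q\subseteq P_i$. The inequality $\tau_Q>i-1$ says that $\sum_{p\in Q}(r_p+2-i)>i-1$, and this remains true when $Q$ is enlarged to $P_i$. So $i\le a$. The second assertion follows from the first by Lemma~\ref{dom}.

\begin{lemma}\label{mono}
Let $q\in P_a$ and $e=(d_a)_{\{q\}}$. If $G'=eG$ is nontrivial, then $e\,B_k^*(G')\le B_k^*(G)$.
\end{lemma}

\begin{proof}
For $i\le a$, the $i$-th largest invariant factor of $G'$ is $d_i/e$ (possibly $1$). Also $r_p(G')=r_p$ for $p\ne q$, and $r_q(G')\le a-1<r_q$. Let $Q$ be admissible for $G'$ with $c_Q\ge1$. Write $t',\rho'$ for its parameters with respect to $G'$, and $t,\rho$ for those with respect to $G$.

If $q\notin Q$, the parameters agree and $Q$ is admissible for $G$. By \eqref{level}, only $d_1,\dots,d_a$ enter the term of $Q$. So its term in $B_k^*(G)$ is $e$ times its term in $B_k^*(G')$.

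If $q\in Q$, then $t'\le a-1$, and $W_Q$ is strictly larger for $G$ than for $G'$. The term of $Q$ in $B_k^*(G')$, multiplied by $e$, is
\[
\Sigma(t')+e\,\lambda^*(d_{t'+1}/e,Q,\rho')+(c_Q-1)n\le\Sigma(t'+1)+(c_Q-1)n.
\]
If $t>t'$, or if $Q$ is not admissible for $G$, this is at most $B_k(G)$ by Lemma~\ref{dom}. Otherwise $t=t'$ and $\rho>\rho'$, and it suffices to check that
\[
e\,\lambda^*(d_{t+1}/e,Q,\rho')\le\lambda^*(d_{t+1},Q,\rho).
\]
This is trivial for $\rho'=0$. For $\rho'\ge1$ we have $\rho\ge2$. The right side is then $d_{t+1}/\min Q$ if $|Q|=2$, and $\rho d_{t+1}/(|Q|+1)$ if $|Q|\ge3$. The inequality follows from the definition of $\lambda$ in the first case and from \eqref{lam} in the second.
\end{proof}

We can now prove the upper bound.

\begin{proposition}\label{upper}
For every nontrivial finite abelian group $G$ we have $\bk{k}(G)\le B_k^*(G)$.
\end{proposition}

\begin{proof}
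We use induction on $|G|$. Let $\mu$ be a $k$-difference on $\C^N$, and put $d=d_a$, $P=P_a$, $j=|P|$. For $e\mid n$, the map $x\mapsto x^e$ is equivariant for an action on the target that factors through $G/\{g\mid eg=0\}\cong eG$.

Suppose first that, for some $q\in P$ and $e=(d)_{\{q\}}$, the push-forward of $\mu$ under $x\mapsto x^e$ is nonzero. It is a multiple of a $k$-difference for $eG$, so $\deg\mu\le e\,\bk{k}(eG)$. If $eG$ is nontrivial, we conclude by induction and Lemma~\ref{mono}. If it is trivial, then $\deg\mu\le kn\le B_k(G)$ by Lemma~\ref{basic}(a).

Assume from now on that all these push-forwards vanish. The support of $\mu$ consists of at most $2k$ orbits. Its image $Y$ under $x\mapsto x^d$ is a union of orbits of $dG$, say $c_0$ of them. One of these lies below at most $m=\lfloor2k/c_0\rfloor$ orbits of the support. Choose a point $v$ of the support above it. Let $I$ be the set of nonzero coordinates of $v$, and define $\nu(\zeta)=\mu(\zeta v)$ for $\zeta\in T=U_d^I$.

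Apply Lemma~\ref{interp} to $dG$, $Y$ and $y=v^d$, obtaining a polynomial $f$. The polynomial $f(x^d)$ is a nonzero constant on $Tv$ and vanishes on the rest of the support of $\mu$. Therefore
\begin{equation}\label{isolate}
\deg\mu\le E+(c_0-1)n+\deg\nu,\qquad E=d\bigl(\Dst(dG)-1\bigr)=\sum_{i\le a}(d_i-d).
\end{equation}
Note that $E+td=\Sigma(t)$ for $t\in\{a-1,a\}$, and that $t_P\in\{a-1,a\}$ by \eqref{level}.

Let $K$ be the image in $T$ of the stabilizer of $v^d$ in $G$. It is a subquotient of $G$, and its cosets correspond to the intersections of $Tv$ with $G$-orbits. So $\nu$ is $K$-invariant and is supported on at most $m$ cosets of $K$. The vanishing of the push-forwards shows that $\nu$ is balanced along each Sylow subgroup of $T$. Hence Lemma~\ref{torsion} applies. In its notation $1\le c_0c\le c_P$, so $(c_0-1)+(c-1)\le c_P-1$.

\smallskip\noindent
\textbf{Case 1}: alternative (a) holds.
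Then \eqref{isolate} gives
\[
\deg\mu\le\Sigma(t_P)+\lambda^*(d,P,\rho_P)+(c_P-1)n.
\]
If $P$ is admissible, this is the term of $P$ in $B_k^*(G)$, since $\rho_P>0$ forces $t_P=a-1$ by \eqref{level}. Otherwise it is at most $B_k(G)$ by \eqref{lam} and Lemma~\ref{dom}.

\smallskip\noindent
\textbf{Case 2}: alternative (b) holds.
Put $t'=t_{P'}\le a$. We have $2\le c'\le2c+1$ and $c_0c'\le c_{P'}$, and
\[
\deg\mu\le E+t'd+(c_0-1)n+(c'-1)d.
\]
If $d=n$ or $t'\ge a-2$, then $E+t'd\le\Sigma(t')+n-d$. Hence
\[
\deg\mu\le\Sigma(t')+(c_0-1)n+(c'-1)n\le\Sigma(t_{P'})+(c_{P'}-1)n.
\]
Otherwise $2d\le n$ and $t'\le a-3$. Hence
\[
\deg\mu\le\Sigma(a-1)+(c_0-1)n+(c'-3)d\le\Sigma(t_P)+(c_P-1)n.
\]
In both situations $\deg\mu\le B_k(G)$ by Lemma~\ref{dom}.
\end{proof}

It remains to compare the terms in the maximum.

\begin{proof}[Proof of Theorems~\ref{linear} and~\ref{general}]
Theorem~\ref{general}(1) follows from Propositions~\ref{lower} and~\ref{upper} and from \eqref{lam}.

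Let $b$ be the right-hand side in Theorem~\ref{huang}, and put $L=b+(k-1)n$. Note that $b\ge\Sigma(\lceil r/2\rceil)$. The term of $\{p_1\}$ in both $B_k(G)$ and $B_k^*(G)$ is $L$. The term of any other singleton $\{p\}$ is at most $L$: either $p\mid n_1$ and $p\ge p_1$, or $\tau_{\{p\}}\le r/2$. This proves Theorem~\ref{linear} for $k=1$ and for $p$-groups, where only singletons occur.

Now let $P$ be admissible with $j=|P|\ge2$ and $c_P\ge1$. By \eqref{lam}, its term in $B_k^*(G)$ is at most $L$ whenever
\begin{equation}\label{comp}
\tau_P-\lceil r/2\rceil\le k-c_P.
\end{equation}
If $r\le2k$, then $\tau_P\le j(r+1)/(j+1)$ and $2k\ge2^jc_P$ give
\[
\tau_P-\frac r2\le k-\frac{2k-j}{j+1}\le k-c_P-\frac{(2^j-j-1)c_P-j}{j+1}.
\]
So \eqref{comp} holds unless $j=2$ and $c_P=1$, in which case $k\le3$ and $r\le6$. If $2k<r\le6$, then again $j=2$ and $c_P=1$.

To finish Theorem~\ref{linear}, let $j=2$, $c_P=1$ and $r\le6$. Then $k\ge2$ and $W_P\le2r+2$. Hence \eqref{comp} holds unless $(r,W_P)$ is $(4,10)$, $(6,13)$ or $(6,14)$. In these cases $t_P=r/2+1$. If $W_P=2r+2$, both primes of $P$ divide $n_1$. If $W_P=13$, one of them divides $n_1$, and both divide the denominator in the definition of $\lambda$. Either way $\lambda(d_{t_P+1},P,\rho_P)\le d_{t_P}/p_1$. The term of $P$ is therefore at most
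\[
\Sigma(r/2)+n+d_{r/2+1}/p_1=b+n\le L.
\]
This proves Theorem~\ref{linear}, and it shows that $B_k(G)=B_k^*(G)$ when $r\le2k$.

If $k\le3$ or $|G|$ has at most two prime divisors, only sets with $j\le2$ occur, so $B_k(G)=B_k^*(G)$. Finally, let $r\le11$. If $j\ge4$, then $k-c_P\ge7$ and $\tau_P\le r$, so \eqref{comp} holds. If $j=3$, then $k-c_P\ge3$ and $W_P\le3r+3\le4\lceil r/2\rceil+13$, so either \eqref{comp} holds or $\rho_P=1$. Thus each term of $B_k^*(G)$ is at most $L$ or is also a term of $B_k(G)$. This proves Theorem~\ref{general}(2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{over}]
Part (1) follows from Lemma~\ref{basic}(b) and Proposition~\ref{upper}. In (2), the upper bound follows from Lemma~\ref{basic}(b) and Theorem~\ref{linear}. By Lemma~\ref{sch}, it is attained by $\Gamma=C_{n_1}\oplus\cdots\oplus C_{n_{r-1}}\oplus C_{kn_r}$.

For (3), Theorems~\ref{linear} and~\ref{general} give $\bs(G)=9h$ and $\bk{2}(G)=\max\{9h+6,12h\}=12h$. So it suffices to construct $\Gamma$ with $\bs(\Gamma)\ge12h$. For $p\in\{2,3\}$, let
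\[
\widetilde H_p=\{x\in U_6^{2h}\mid x_{2i-1}^p=x_{2i}^p\text{ for all }i\},\qquad
\alpha(x)=\prod_{i=1}^h\frac{x_{2i-1}}{x_{2i}}.
\]
The kernel $H_p$ of $\alpha$ on $\widetilde H_p$ is isomorphic to $C_6^h\oplus C_p^{h-1}$. Thus $G\cong H_2\times H_3$ acts on $\C^{2h}\oplus\C^{2h}$. Let $\gamma_2=\operatorname{diag}(-1,1,\dots,1)$, and let $\gamma_3$ interchange the coordinates $2i-1$ and $2i$ for every $i$. The involution $(\gamma_2,\gamma_3)$ normalizes $G$, and together they generate a group $\Gamma$ with $[\Gamma:G]=2$.

Put $v_2=(1,\dots,1)$ and $v_3=(\omega,1,\dots,1)$, where $\omega$ is a primitive cube root of unity. Then $\gamma_pv_p=z_pv_p$ with $z_p\in\widetilde H_p\setminus H_p$. Let
\[
\mu_p=\sum_{g\in H_p}(\delta_{gv_p}-\delta_{g\gamma_pv_p}).
\]
A monomial $\prod_ix_i^{u_i}$ on which $\mu_p$ is nonzero restricts to a nontrivial power of $\alpha$ on $\widetilde H_p$. Hence $6\mid u_{2i-1}+u_{2i}$ and $p\nmid u_{2i-1}$ for every $i$, and so $\deg\mu_p\ge6h$. The $1$-difference for $\Gamma$ defined by the points $(v_2,v_3)$ and $(\gamma_2v_2,v_3)$ is $\mu_2\otimes\mu_3$. Its degree is at least $12h$, as required.
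\end{proof}

\end{document}
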